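\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\Res{{\rm Res}}
\def\la{\langle}
\def\ra{\rangle}
\def\O{\mathcal O}
\def\CC{\mathcal C}
\def\EE{\mathbf E}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Highly excited resonance widths]{Highly excited resonance widths for Helmholtz resonators with straight neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Helmholtz resonator with convex body and straight neck of size $\eps$, and we study simultaneously all its narrow resonances up to energies of order $\eps^{-2}$. After an arbitrarily small smooth random deformation of the cavity, with probability $1-\O(\eps^\infty)$, each of them satisfies the optimal exponential lower bound on its width. Nothing is assumed on multiplicities, nodal sets, or the billiard flow of the cavity. For every cavity, we also obtain the exact asymptotics of the mean width below the cut-off of the neck.
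\end{abstract}

\maketitle

\section{Introduction}

A Helmholtz resonator is a cavity that communicates with the outside through a thin tube, called the neck. Its tones correspond to the resonances $\rho$ of the Dirichlet Laplacian, and the life-time of a tone is governed by the width $|\im\rho|$.

When the size $\eps$ of the neck tends to $0$, each eigenvalue of the cavity gives rise to a resonance \cite{Be}, whose width is exponentially small \cite{HM}. Optimal lower bounds were first found in particular geometries \cite{MN1,MN2}. For a general straight neck of length $L$, Duyckaerts, Grigis and Martinez proved that
\be\label{old}
\lim_{\eps\to0_+}\eps\ln|\im\rho(\eps)|=-2\alpha_0L,
\ee
where $\alpha_0^2$ is the first eigenvalue of the rescaled cross section. They treated the ground resonance in \cite{DGM1}. In \cite{DGM2} they treated any simple eigenvalue of the cavity whose nodal set avoids the neck. (For cavities with infinitely thin walls, see \cite{YZ}.)

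These results concern one eigenvalue, fixed before $\eps$ tends to $0$. However, the neck is a barrier at all energies below its cut-off $\alpha_0^2\eps^{-2}$. This range contains about $\eps^{-n}$ resonances in dimension $n$, and most of them have a wavelength comparable to $\eps$. To our knowledge, no optimal lower bound is available for them. There are three difficulties: the neck is no longer a small perturbation, the eigenvalues may be exponentially close to each other, and the eigenfunctions may be exponentially small near the neck. The last two also occur for highly excited states of Schr\"odinger operators \cite{Ma,DM}, where they are removed by assumption (see the gap condition and Assumption [ND] of \cite{DM}). For fixed excited states of double wells, see \cite{FSW}.

Here we determine the widths in the whole range. We assume that the body of the resonator is convex, which was not needed in \cite{DGM1,DGM2}, in order that the exterior does not trap high frequencies. Starting from an arbitrary smooth cavity, we deform its wall at random, by an amount that is arbitrarily small in $C^\infty$. Then, with probability $1-\O(\eps^\infty)$, \emph{all} the narrow resonances of size $\O(\eps^{-2})$ satisfy, for any $\sigma>0$,
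\be\label{new}
\eps\ln|\im\rho|=-2L\sqrt{(\alpha_0^2-\eps^2\re\rho)_+}+\O(\eps^{\frac12-\sigma})
\ee
(see Theorem \ref{mainth}). Without the deformation, this may fail for half of the resonances below the cut-off. It nevertheless holds on average for \emph{every} cavity, with an exact prefactor (see Theorem \ref{meanth}). In physical terms, the latter result is Weisskopf's formula \cite{BW}: the mean decay rate equals the mean level spacing times the transmission probability of the neck, divided by $2\pi$.

As in \cite{MN2,DGM1}, we assume that a width is too small, and we propagate this smallness from infinity back to the entrance of the neck. There, the contradiction of \cite{DGM1,DGM2} comes from the positivity of an eigenfunction, which is lost at high energy. We replace it by two observations. The first one is that, for most walls, a linear functional of an eigenfunction can be very small only if its derivative with respect to the wall is very small. This is a quantitative form of the genericity arguments of \cite{Uh,He} (see also \cite{PZ}). The derivative is the product of the normal derivatives of the eigenfunction and of a Green function. The second observation is that this Green function can be bounded from below, because a Gaussian beam carries a current while the reduced resolvent is self-adjoint. It follows that smallness passes from a point of the wall to \emph{every} point visible from it, regardless of the law of reflection. After a bounded number of steps the eigenfunction is small on the whole wall, which is impossible.

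The proof also extends the result of \cite{BHM} on symmetric double cavities to highly excited states (see Proposition \ref{split}).

The paper is organised as follows. Section 2 contains the statements, and Section 3 some unique continuation estimates. The exit of the neck is studied in Section 4, and the mean width is computed in Section 5. In Section 6 we reduce the lower bound to a property of a closed cavity, which is proved in Sections 7 and 8. Section 9 deals with double cavities.

\section{Assumptions and results}

Let $\CC$ and $\mathcal B$ be bounded connected open subsets of $\R^n$, $n\ge2$, with $C^\infty$ boundaries, such that $\overline\CC\subset\mathcal B$. Writing $x=(x_1,x')$, we assume,
\be\label{hyp1}
\begin{aligned}
&0\in\partial\CC\,;\quad M_0:=(L,0)\in\partial\mathcal B\,;\quad (0,L)\times\{0\}\subset\mathcal B\setminus\overline\CC\,;\\
&\mbox{the $x_1$-axis is transversal to $\partial\CC$ at $0$, and to $\partial\mathcal B$ at $M_0$},
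\end{aligned}
\ee
and,
\be\label{hyp2}
\mathcal B\mbox{ is convex}.
\ee
Let $D_1\subset\R^{n-1}$ be a smooth bounded domain containing $0$. Its Dirichlet eigenvalues are $\alpha_0^2<\alpha_1^2\le\dots$, with real orthonormal eigenfunctions $\varphi_j$. With $\eps_0>0$ fixed and small, we set,
$$
\EE:=\R^n\setminus\overline{\mathcal B},\qquad \mathcal T:=(-\eps_0,L+\eps_0)\times\eps D_1,\qquad \Omega:=\CC\cup\mathcal T\cup\EE .
$$
We denote by $P_Q$ the Dirichlet Laplacian of an open set $Q$. The resonances of $P_\Omega$ are defined by complex distortion, and counted with their algebraic multiplicity. We fix arbitrary constants $\lambda_*>0$ and $K>\alpha_0^2$, and we call $\Res_\eps$ the set of resonances such that,
$$
\lambda_*\le\re\rho\le K\eps^{-2},\qquad|\im\rho|\le\eps^3 .
$$
The action of the neck at energy $\lambda$ is,
$$
S_\eps(\lambda):=L\sqrt{(\alpha_0^2\eps^{-2}-\lambda)_+}\,.
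$$

We now describe the random cavities. Let $b\in C_0^\infty(B(0,2);[0,1])$ be equal to $1$ on $B(0,1)$. Given $r_0>0$, let $Z_m$ be a maximal $2^{-m}$-separated subset of $\partial\CC\cap\{|x|\ge r_0\}$. Let the variables $\omega_{m,p}$ be independent and uniform on $[-1,1]$, and set,
$$
h_\omega(x):=\sum_{m\ge m_0}\frac1{m!}\sum_{p\in Z_m}\omega_{m,p}\,b(2^m(x-p)),\qquad x\in\partial\CC .
$$
As $m_0\to\infty$, $h_\omega$ tends to $0$ in $C^\infty$, uniformly in $\omega$. The cavity $\CC_\omega$ is bounded by $\{x+h_\omega(x)\nu(x)\,;\,x\in\partial\CC\}$. Here and below, $\nu$ is the outward unit normal of the domain under consideration.

Our main result is the following.

\begin{theorem}\label{mainth}
Assume \eqref{hyp1} and \eqref{hyp2}. Fix $r_0$ small enough, and then $m_0$ large enough. There exist events $\mathcal A_\eps$, of probability $1-\O(\eps^\infty)$, and a constant $C$ with the following property. For any $\sigma>0$ and all $\eps>0$ small enough, if $\omega\in\mathcal A_\eps$, then every resonance $\rho\in\Res_\eps$ of the resonator with cavity $\CC_\omega$ satisfies,
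$$
\exp\big(-2S_\eps(\re\rho)-\eps^{-\frac12-\sigma}\big)\le|\im\rho|\le\eps^{-C}\exp\big(-2S_\eps(\re\rho)\big).
$$
\end{theorem}

By the Borel--Cantelli lemma, for almost every cavity, \eqref{new} holds uniformly on $\Res_\eps$ along any given sequence $\eps_l$ such that $\sum\eps_l^N<\infty$ for some $N$. In particular, exponentially small widths disappear exactly at the cut-off. We do not claim that the exponent $\frac12$ is optimal.

For the second result we need two scattering coefficients. In the variables $y=x/\eps$, respectively $y=((L-x_1)/\eps,x'/\eps)$, the set $\CC$, respectively $\EE$, converges to a half-space $\Pi$. For $0<E<\alpha_0^2$, set $\theta=\theta(E):=\sqrt{\alpha_0^2-E}$. As we show in Section 4, the Dirichlet problem for $(\Delta+E)U=0$ on $\Pi\cup(\R\times D_1)$ has a unique locally $H^1$ solution such that $U-e^{\theta y_1}\varphi_0(y')$ decays along the tube and,
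\be\label{rad}
\nabla\big(e^{-i\sqrt E|y|}U\big)\in L^2(\Pi).
\ee
Its flux $\im\int_{\Pi\cap\{|y|=r\}}\overline U\partial_rU$ is positive, and independent of $r$ for $r$ large. We denote it by $\Phi_\CC(E)$, respectively $\Phi_\EE(E)$. It depends only on $E$, $D_1$ and $\Pi$.

\begin{theorem}\label{meanth}
For every resonator satisfying \eqref{hyp1} and \eqref{hyp2}, one has $|\im\rho|\le\eps^{-C}e^{-2S_\eps(\re\rho)}$ on $\Res_\eps$, for $\eps$ small. Moreover, let $0<E_-<E_+<\alpha_0^2$, and let $\Res_\eps'$ be the part of $\Res_\eps$ where $E_-\le\eps^2\re\rho\le E_+$. Then, as $\eps\to0_+$,
\be\label{weyl}
\#\Res'_\eps\sim(2\pi\eps)^{-n}|B(0,1)|\,|\CC|\,\big(E_+^{n/2}-E_-^{n/2}\big),
\ee
\be\label{sumrule}
\eps^2\sum_{\rho\in\Res'_\eps}|\im\rho|\,e^{2S_\eps(\re\rho)}\longrightarrow\frac1{4\pi}\int_{E_-}^{E_+}\frac{\Phi_\CC(E)\Phi_\EE(E)}{\alpha_0^2-E}\,dE .
\ee
\end{theorem}

Thus the mean value of $|\im\rho|e^{2S_\eps}$ is asymptotic to a constant times $\eps^{n-2}$. The cavity enters this constant only through its volume and its tangent plane at $0$. The transmission probability in Weisskopf's formula is $\Phi_\CC\Phi_\EE\,\theta^{-2}e^{-2S_\eps}$.

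\begin{remark}\rm
Theorem \ref{mainth} cannot hold for all cavities. If the resonator is symmetric under $x_n\mapsto-x_n$, odd functions have no component on $\varphi_0$. Restricted to them, Sections 4 and 5 show that asymptotically half of $\Res'_\eps$ satisfies the upper bound with $\alpha_1$ in place of $\alpha_0$.
\end{remark}

\section{Background}

The positive constants $C,c$ may change from line to line, and do not depend on $\eps$ or $\omega$. Note that the walls $\partial\CC_\omega$ are bounded in $C^\infty$, and coincide near $0$. At energies $\O(\eps^{-2})$ and on scales at least $\eps$, elliptic regularity costs a fixed power of $\eps$, and we use it freely.

We fix $R$ so large that $\overline{D_1}\subset B(0,R)$, and that $\overline{\mathcal T}$ meets $\partial\CC$ and $\partial\mathcal B$ only inside $B(0,R\eps/2)$ and $B(M_0,R\eps/2)$. For $R\eps\le x_1\le L-R\eps$, we denote by $\hat u_j(x_1)$ the coefficients of $u(x_1,\cdot)$ in the orthonormal basis of $L^2(\eps D_1)$ obtained from the $\varphi_j$. If $(\Delta+\rho)u=0$ with Dirichlet condition, then,
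\be\label{modes}
\hat u_j''=\mu_j^2\hat u_j,\qquad\mu_j:=(\alpha_j^2\eps^{-2}-\rho)^{1/2},\quad\re\mu_j\ge0,
\ee
and therefore,
\be\label{ode}
|\hat u_j(t)|\le e^{|t-s|\re\mu_j}\big(|\hat u_j(s)|+L|\hat u_j'(s)|\big).
\ee

We use three classical facts.

\smallskip
(a) \emph{Interpolation inequality} \cite{LR,ARRV}. Let $u$ have $H^1$ norm at most $1$ on a bounded connected open set, and vanish on a smooth open part $\Gamma_0$ of the boundary. Let $z$ stay in a bounded set. Assume that $(\Delta+z)u$ has $L^2$ norm at most $\eta\le1$. Assume the same either for $u$ on a fixed ball, or for $\partial_\nu u$ on a fixed open piece of $\Gamma_0$. Then $\|u\|_{H^1(V)}\le C\eta^c$ for any fixed $V$ whose closure meets the boundary only in $\Gamma_0$. The constants are stable under small smooth deformations.

\smallskip
(b) \emph{Doubling at the boundary} \cite{GL,AE}. Let $U\ne0$ be harmonic in a smooth domain, and vanish on the boundary in a fixed neighbourhood of a boundary point $x$. Let $N(s)$ be its $L^2$ norm on $B(x,s)$. For $s\le r\le c$,
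$$
\ln\frac{N(r)}{N(s)}\le C\ln\frac{2r}s\,\Big(1+\ln\frac{N(Cr)}{N(r)}\Big).
$$

\smallskip
(c) \emph{Exterior resolvent} (see, e.g., \cite{DZ}). Since $\mathcal B$ is convex, the outgoing resolvent $R_\EE(\rho):L^2_{\rm comp}\to H^1_{\rm loc}$ of $P_\EE$ is holomorphic and uniformly bounded for $\re\rho\ge\lambda_*/2$, $|\im\rho|\le c$. By the Cauchy inequalities, for $\re\rho\ge\lambda_*$ and $|\im\rho|\le c/2$,
\be\label{lip}
R_\EE(\rho)-R_\EE(\re\rho)=\O(|\im\rho|):\ L^2_{\rm comp}\to H^1_{\rm loc}.
\ee

\begin{lemma}\label{junction}
Let $(O,Q)$ be $(0,\CC)$ or $(M_0,\EE)$, let $A\ge R$ be fixed, and let $\rho=\O(\eps^{-2})$. Let $u$ vanish on $\partial\Omega$ and have norm at most $1$ in $H^1(\Omega\cap B(O,4A\eps))$. Assume,
$$
\|(\Delta+\rho)u\|_{L^2(\Omega\cap B(O,4A\eps))}+\|u\|_{L^2(Q\cap\{A\eps<|x-O|<2A\eps\})}\le\eta\le1.
$$
Then $\|u\|_{H^1(\Omega\cap B(O,A\eps))}\le\eps^{-C}\eta^c$.
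\end{lemma}

\begin{proof}
We dilate by $1/\eps$. Then (a) gives the estimate outside any fixed neighbourhood of the edge where the tube meets $\partial Q$. Let $\chi$ be equal to $1$ near this edge, with support so thin that the Poincar\'e inequality gives $(1+2\eps^2|\rho|)\|\chi u\|^2\le\|\nabla(\chi u)\|^2$. The identity $\|\nabla(\chi u)\|^2=\|u\nabla\chi\|^2-\re\la\Delta u,\chi^2u\ra$ then gives the estimate near the edge.
\end{proof}

The next lemma uses the weight $\ln|x-p|$, as in \cite[Section 4]{DGM1}. It is uniform in the energy because, as in the proof of Kato's theorem in \cite[Section 14.7]{Ho}, the energy term has a favourable sign.

\begin{lemma}\label{carleman}
Let $Q\subset B(0,\eps^{-3})$ be a smooth open set, $\lambda\ge0$, $\eps\le t\le1$ and $|p|\le t$. Let $u\in H^2(Q\cap\{|x|>t\})$ vanish on $\partial Q$, with $\|u\|_{H^1(Q\cap\{t<|x|<2t\})}\le1$. Set $\Gamma_+:=\{x\in\partial Q\,;\,|x|>t,\ (x-p)\cdot\nu>0\}$, and assume,
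$$
\|(\Delta+\lambda)u\|_{L^2}+\|\partial_\nu u\|_{L^2(\Gamma_+)}\le\eta\le1 .
$$
Then $\|u\|_{L^2(Q\cap\{|x|>7t\})}\le\eps^{-C}\eta^{c/|\ln\eps|}$.
\end{lemma}

\begin{proof}
Let $\chi$ vanish near $\{|x|\le t\}$ and be $1$ on $\{|x|\ge2t\}$. For $\tau\ge1$, set $r:=|x-p|$, $W:=r^\tau\chi u$, and $\mathcal D:=(x-p)\cdot\nabla+\frac{n-2}2$. We have,
$$
F:=r^\tau(\Delta+\lambda)\chi u=(\Delta+\lambda+\tau^2r^{-2})W-2\tau r^{-2}\mathcal DW .
$$
Integrations by parts give $\re\la W,\mathcal DW\ra=-\|W\|^2$, $\re\la r^{-2}W,\mathcal DW\ra=0$, and $\re\la\Delta W,\mathcal DW\ra=\frac12\int_{\partial Q}(x-p)\cdot\nu\,|\partial_\nu W|^2$. Hence,
$$
\lambda\|W\|^2+2\tau\|r^{-1}\mathcal DW\|^2=-\re\la F,\mathcal DW\ra+\frac12\int_{\partial Q}(x-p)\cdot\nu\,|\partial_\nu W|^2 .
$$
Since $\|W\|\le\|\mathcal DW\|$, we deduce $\|W\|\le\eps^{-C}(\|F\|+\|\partial_\nu W\|_{L^2(\Gamma_+)})$. Now $r\le3t$ on the support of $\nabla\chi$, and $r\ge6t$ for $|x|>7t$. The norm to be estimated is therefore at most $\eps^{-C}(2^{-\tau}+\eps^{-4\tau}\eta)$. We take $\tau=1+|\ln\eta|/(8|\ln\eps|)$.
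\end{proof}

\section{Estimates near the exit of the neck}

We use the variables $y=((L-x_1)/\eps,x'/\eps)$ and $z=\eps^2\rho$. Let $X_\eps$ be the image of $\EE\cup(\mathcal T\cap\{x_1>L-R\eps\})$, and $\Sigma:=\{R\}\times D_1$. We denote by $\mathcal H^s$ the Sobolev scale of $P_{D_1}$. For $\re z\le\alpha_0^2$, we set $\Theta=\Theta(z):=(P_{D_1}-z)^{1/2}$, so that $\re\Theta\ge0$. Given $g\in\mathcal H^{-1/2}$, we look for an outgoing solution of,
\be\label{exit}
(\Delta+z)u=0\mbox{ in }X_\eps;\quad u=0\mbox{ on }\partial X_\eps\setminus\Sigma;\quad(\partial_{y_1}+\Theta)u=g\mbox{ on }\Sigma .
\ee
The \emph{model problem} is the same problem on $\Pi\cup((-\infty,R)\times D_1)$. There, outgoing means \eqref{rad} if $z=E\ge0$, and $u\in H^1$ if $\im z>0$.

\begin{proposition}\label{propexit}
Let $\lambda_*\le\re\rho\le\alpha_0^2\eps^{-2}$ and $|\im\rho|\le\eps^3$. For $\eps$ small, \eqref{exit} has a unique solution, and $\|u\|_{H^1(X_\eps\cap B(0,3R))}\le C\|g\|_{\mathcal H^{-1/2}}$. If $g$ is fixed and $z\to E$ as $\eps\to0$, then $u$ converges weakly in $H^1_{\rm loc}$ to the unique solution of the model problem.
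\end{proposition}

\begin{proof}
We first prove uniqueness for the model problem, with $0\le E\le\alpha_0^2$. Let $g=0$. If $E>0$, the flux of $u$ vanishes because $\Theta(E)$ is self-adjoint. Expanding $|\partial_ru-i\sqrt Eu|^2$ in \eqref{rad}, we find $u\in L^2(\Pi)$. Odd reflection outside a ball, Rellich's theorem and unique continuation give $u=0$. If $E=0$, then $\nabla u\in L^2$, and $u/|y|$ is $L^2$ at infinity by the Poincar\'e inequality on half-spheres. Green's formula gives $\|\nabla u\|^2+\la\Theta u,u\ra_\Sigma=0$, and again $u=0$.

Next, consider solutions of \eqref{exit} with $\eps\to0$ and $z\to E$, bounded in $H^1(X_\eps\cap B(0,3R))$. Let $\chi$ vanish for $|y|\le2R$ and be $1$ for $|y|\ge3R$. Then $\chi u$ is the outgoing solution of the exterior Dirichlet problem with source $f:=-[\Delta,\chi]u$. Let $w$ be the outgoing solution with the same source at the real energy $\kappa^2:=\re z$. After rescaling, \eqref{lip} gives $\chi u-w=\O(\eps^{-2}\eps^3)$ in $H^1_{\rm loc}$. Since $\mathcal B$ is star-shaped with respect to $M_0$, the Morawetz--Ludwig identity \cite{ML} gives,
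$$
\|\nabla(e^{-i\kappa|y|}w)\|_{L^2}^2\le2\int|f|\,\big|y\cdot\nabla w+\big(\tfrac{n-1}2-i\kappa|y|\big)w\big|\le C .
$$
Thus $u$ is bounded in $H^1_{\rm loc}$. If $g$ converges, every weak limit of $u$ solves the model problem, including \eqref{rad}.

If $g\to0$, it follows that $u\to0$ in $L^2_{\rm loc}$. For a cut-off $\zeta$ equal to $1$ on $B(0,3R)$, we then have,
$$
\|\nabla(\zeta u)\|^2+\re\la\Theta u,u\ra_\Sigma=\|u\nabla\zeta\|^2+\re z\,\|\zeta u\|^2+\re\la g,u\ra_\Sigma\longrightarrow0 .
$$
This proves the estimate by contradiction, and then the convergence. Existence follows from the Fredholm alternative.
\end{proof}

We set $\mathcal N_\eps(z)g:=u|_\Sigma$, and we define $\mathcal N_\Pi(z)$ in the same way for the model problem. The above proof also applies with either half-space $\Pi$ in place of the exterior, when $z\to E\in(0,\alpha_0^2)$ with $\im z\ge0$. In that case, \eqref{lip} is replaced by the continuity of the free resolvent. Hence $\la\mathcal N_\Pi(z)\varphi_0,\varphi_0\ra$ is continuous up to $(0,\alpha_0^2)$. The function $U$ of Section 2 corresponds to $g=2\theta e^{R\theta}\varphi_0$. By Green's formula, its flux is,
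\be\label{Phi}
\Phi(E)=4\theta^2e^{2R\theta}\im\la\mathcal N_\Pi(E)\varphi_0,\varphi_0\ra ,
\ee
and the uniqueness argument shows that $\Phi(E)>0$.

We now return to the variable $x$ and prove the upper bound in both theorems. Fix $R_0$ such that $\overline{\mathcal B}\subset B(M_0,R_0/2)$. Let $u$ be a resonant state associated with $\rho\in\Res_\eps$, normalised in $L^2(\Omega\cap B(M_0,R_0))$, and let $S:=S_\eps(\re\rho)$. Green's formula gives,
\be\label{green}
|\im\rho|=\im\int_{|x-M_0|=R_0}\overline u\,\partial_ru .
\ee
We claim that, for any fixed $A$,
\be\label{apriori}
\|u\|_{H^1(\Omega\cap B(M_0,A\eps))}+\|u\|_{H^1(\EE\cap B(M_0,A))}\le\eps^{-C}e^{-S}.
\ee
The bound on the first term is obvious if $S=0$. Otherwise, we observe that $\mu_j\hat u_j-\hat u_j'$ is a multiple of $e^{-\mu_jx_1}$, and that $L\re\mu_j\ge S$. Thus $u$ solves \eqref{exit} with $g=\O(\eps^{-C}e^{-S})$, and we apply Proposition \ref{propexit} with $\max(R,A)$ in place of $R$. The second term is then estimated by (c), since $\chi u=-R_\EE(\rho)[\Delta,\chi]u$. Finally, \eqref{green} and \eqref{apriori} give $|\im\rho|\le\eps^{-C}e^{-2S}$.

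\section{The mean width}

In this section we complete the proof of Theorem \ref{meanth}. We use $y=x/\eps$, so that $\Sigma=\{R\}\times D_1$ now lies near the cavity, and we call $T$ the trace on $\Sigma$. The variable $z$ satisfies $|\im z|\le\eps^5$, its real part stays in a compact subset of $(0,\alpha_0^2)$, and $\theta=\theta(\re z)$.

Let $H$ be the Dirichlet Laplacian on $\eps^{-1}\CC$ with a half-infinite neck attached (as a flat manifold). Below $\alpha_0^2$, its spectrum consists of eigenvalues $E_j$, with real orthonormal eigenfunctions $v_j$. In the neck, the first mode of $v_j$ has the form $a_je^{-\theta(E_j)y_1}\varphi_0(y')$.

The $E_j$ obey the Weyl law \eqref{weyl}. The lower bound follows by comparison with $P_\CC$. For the upper bound, we use a quadratic partition of unity that varies only in the part $L/4<x_1<L/2$ of the neck. The localisation error is $\O(\eps^2)$. The unbounded piece has no spectrum below $\alpha_0^2$. In the variable $x$, the bounded piece is contained in a fixed open set whose volume is arbitrarily close to $|\CC|$.

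Let $d:=L/\eps-2R$ and $t:=y_1-R\in[0,d]$. In the resonator, an outgoing solution beyond $\Sigma$ is given in the neck by $e^{-t\Theta}f_1+e^{-(d-t)\Theta}f_2$. It solves \eqref{exit} with $g=2\Theta e^{-d\Theta}f_1$, so that $f_2=(2\mathcal N_\eps\Theta-1)e^{-d\Theta}f_1$. We set,
$$
\mathcal R:=e^{-d\Theta}(2\mathcal N_\eps\Theta-1)e^{-d\Theta},\qquad\mathcal K(z):=-2\Theta\mathcal R(1+\mathcal R)^{-1}.
$$
By Proposition \ref{propexit}, $\mathcal R=\O(e^{-2d\theta})$ on $\mathcal H^{1/2}$. So the outgoing Dirichlet problem beyond $\Sigma$ is uniquely solvable, and its solution satisfies $-\partial_tu=(\Theta+\mathcal K)u$ on $\Sigma$. The operator $\mathcal K:\mathcal H^{1/2}\to\mathcal H^{-1/2}$ is holomorphic in $z$, with trace norm $\O(e^{-2d\theta})$.

We eliminate the region beyond $\Sigma$ by a Schur complement. Then $H-z$ reduces to the form $F_0(z)[u]=\int(|\nabla u|^2-z|u|^2)+\la\Theta Tu,Tu\ra$ on the remaining region. The distorted operator of the resonator reduces to $F_0(z)+T^*\mathcal K(z)T$. Such reductions preserve multiplicities. We set,
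$$
\mathcal G(z):=TF_0(z)^{-1}T^*=T(H-z)^{-1}T^*,\qquad D(z):=\det(1+\mathcal K(z)\mathcal G(z)).
$$
By the Gohberg--Sigal theory (see \cite[Appendix C]{DZ}), the order of $D$ at $z$ is the multiplicity of $\eps^{-2}z$ as a resonance minus that of $z$ as an eigenvalue of $H$.

Consider the discs of radius $\eps^{n+6}$ centred at the $E_j$. Outside them, $\mathcal K\mathcal G$ has trace norm $\O(\eps^{-C}e^{-2d\theta})$, and there is no resonance. Let $\mathcal W$ be a component of their union. Its diameter is $\O(\eps^6)$. By the argument principle, it contains as many rescaled resonances $z_i$ as eigenvalues $E_j$, which proves \eqref{weyl}. Moreover,
$$
\sum_{\mathcal W}z_i-\sum_{\mathcal W}E_j=\frac{-1}{2i\pi}\oint_{\partial\mathcal W}\ln D\,dz=\sum_{\mathcal W}\la\mathcal K(E_j)Tv_j,Tv_j\ra+\O(\eps^{-C}e^{-4d\theta}),
$$
where we have replaced $\ln D$ by ${\rm tr}\,\mathcal K\mathcal G$ and computed the residues. At $z=E_j$, we have $e^{-d\Theta}Tv_j=a_je^{-(R+d)\theta}\varphi_0+\O(e^{-d\theta-c/\eps})$. We take imaginary parts, and use Proposition \ref{propexit} and \eqref{Phi}. Since $\im z_i\le0$ for all $i$, and $e^{2L\theta/\eps}$ varies by a factor $1+o(1)$ on $\mathcal W$, we obtain,
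\be\label{cluster}
\sum_{\mathcal W}|\im z_i|\,e^{2L\theta(\re z_i)/\eps}=\sum_{\mathcal W}a_j^2\big(\Phi_\EE(E_j)+o(1)\big)+\O(e^{-c/\eps}),
\ee
uniformly with respect to $\mathcal W$.

It remains to sum the $a_j^2$. The function $\la\mathcal G(z)\varphi_0,\varphi_0\ra$ is the Stieltjes transform of a positive measure, equal to $\sum a_j^2e^{-2R\theta(E_j)}\delta_{E_j}$ below $\alpha_0^2$. Now fix $z$ with $\im z>0$. The function $(H-z)^{-1}T^*\varphi_0$ is bounded in $H^1$, and satisfies $(\partial_{y_1}+\Theta)u=\varphi_0$ on the side of $\Sigma$ that faces the cavity. Its weak limits therefore solve the model problem of the cavity, which has a unique solution. Hence the Stieltjes transform tends to $\la\mathcal N_\Pi(z)\varphi_0,\varphi_0\ra$. By the inversion formula and \eqref{Phi},
$$
\sum_ja_j^2\,\delta_{E_j}\longrightarrow\frac{\Phi_\CC(E)}{4\pi\theta(E)^2}\,dE\qquad\mbox{vaguely on }(0,\alpha_0^2).
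$$
The limit has no atoms, so summing \eqref{cluster} over $\mathcal W$ gives \eqref{sumrule}.\qed

\section{Reduction to a closed cavity}

From now on, the cavity is $\CC_\omega$. Along a sequence $\eps\to0$, we call a quantity
\begin{itemize}
\item \emph{negligible} if it is $\O(\exp(-\eps^{-\gamma}))$ for some $\gamma>\frac12$;
\item \emph{moderate} if it is $\O(\exp(\eps^{-\sigma}))$ for all $\sigma>0$.
\end{itemize}
A negligible quantity remains so when it is multiplied by $\exp(\eps^{-\frac12-o(1)})$, or raised to a power $\eps^{o(1)}$.

We close the neck at its middle, and set $Y:=\CC_\omega\cup(\mathcal T\cap\{x_1<L/2\})$. With $s_1:=40R\eps$ and $s_2:=s_1+(K+1)^{-1/2}\eps$, we define $\ell_1,\ell_2\in H^{-1}(Y)$ by $\ell_i(u):=\hat u_0(s_i)$. The following result plays the role of the non-vanishing property of \cite{DGM2}.

\begin{proposition}\label{key}
There exist events $\mathcal A_\eps$ of probability $1-\O(\eps^\infty)$, and $\delta=\delta(\eps)\in(0,\eps]$ with $1/\delta$ moderate, such that the following holds on $\mathcal A_\eps$. Every eigenvalue $\lambda\le(K+1)\eps^{-2}$ of $P_Y$ is simple, and at distance at least $\delta$ from the rest of the spectrum. For any $\sigma>0$ and all $\eps$ small enough, its normalised eigenfunction $v$ satisfies,
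$$
|\ell_1(v)|+|\ell_2(v)|\ge\exp(-\eps^{-\frac12-\sigma}).
$$
\end{proposition}

Let us deduce Theorem \ref{mainth} from it. If the lower bound is false, there is a sequence $\eps\to0$, with $\omega\in\mathcal A_\eps$ and $\rho\in\Res_\eps$, along which $e^{2S}|\im\rho|$ is negligible. Let $u$ and $\chi$ be as in Section 4. We set $k^2:=\re\rho$ and,
$$
w:=-e^SR_\EE(k^2)[\Delta,\chi]u .
$$
By \eqref{apriori} and (c), on bounded sets $w$ is $\O(\eps^{-C})$ and $w-e^S\chi u$ is negligible. By \eqref{green}, the flux of $w$ is negligible.

We first estimate $w$ far away, following \cite{Bu,MN2}. For $r=|x-M_0|\ge R_0$, we write $w=r^{1-n/2}\sum_lH^{(1)}_{l+n/2-1}(kr)\,w_l$, where $w_l$ is a spherical harmonic of degree $l$. The flux is $\frac2\pi\sum\|w_l\|^2$. We recall that, for $\mu\ge0$, $|H^{(1)}_\mu(t)|$ decreases with $t$, and is uniformly bounded for $t\ge2\mu+1$ \cite[Section 13.74]{Wa}. Hence, for $A$ fixed, the part $l\le A/\eps$ of the sum is negligible for $r\ge\eps^{-2}$. If $l>A/\eps$ and $A$ is large, then $r^{1/2}H^{(1)}_{l+n/2-1}(kr)$ solves an equation $f''=qf$ with $q\ge\eps^{-2}$ on $[R_0,3R_0]$. By the maximum principle, this part of the sum is $\O(e^{-c/\eps})$ at $r=2R_0$, and by monotonicity it remains so for larger $r$. Thus $w$ is negligible for $\eps^{-2}\le r\le4\eps^{-2}$.

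We cut $w$ off between $r=2\eps^{-2}$ and $r=3\eps^{-2}$. We then apply Lemma \ref{carleman} in $\EE\cap\{r<4\eps^{-2}\}$, with the origin and $p$ both at $M_0$, and $t=3R\eps$. By convexity, $\Gamma_+$ does not meet $\partial\mathcal B$. Hence $e^Su$ is negligible in $L^2(\EE\cap\{21R\eps<r<R_0\})$. By \eqref{apriori} and Lemma \ref{junction}, it is also negligible in $H^1(\Omega\cap B(M_0,21R\eps))$.

In particular, there exist $\gamma\in(\frac12,1)$ and $s\in[L-2R\eps,L-R\eps]$ such that the sequences $\hat u_j(s)$ and $\hat u_j'(s)$ are $\O(\exp(-S-\eps^{-\gamma}))$ in $\ell^2$. By \eqref{ode}, the modes with $L\re\mu_j\le S+\frac12\eps^{-\gamma}$ are negligible on the whole of $[R\eps,s]$. They include $j=0$, so that $\ell_1(u)$ and $\ell_2(u)$ are negligible. By \eqref{modes}, the other modes satisfy,
$$
|\hat u_j(x_1)|\le C\big(e^{-(x_1-R\eps)\re\mu_j}|\hat u_j(R\eps)|+|\hat u_j(s)|\big),
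$$
and they are negligible for $x_1\ge L/4$.

We now cut $u$ off in the neck, between $x_1=0.3L$ and $x_1=0.4L$. We obtain a function $\tilde u$ in the domain of $P_Y$, of norm $1+o(1)$, such that $(P_Y-k^2)\tilde u$ is negligible. Because of the gap $\delta$, it differs from a multiple of an eigenfunction $v$ as in Proposition \ref{key} by a term that is negligible in $H^1$. Then $\ell_1(v)$ and $\ell_2(v)$ are negligible, which is a contradiction.\qed

\section{Perturbation of the wall}

We say that two points of $\partial\CC$ \emph{see each other} if the open segment between them lies in $\CC$, and is transversal to $\partial\CC$ at both ends.

\begin{lemma}\label{chain}
There is a finite set $\mathcal Z\subset\partial\CC\setminus\{0\}$ such that any two points of $\partial\CC$ are joined by a chain whose intermediate points are in $\mathcal Z$, and whose consecutive points see each other.
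\end{lemma}

\begin{proof}
The relation is open and, by Sard's theorem, each point sees some other point. The equivalence classes that it generates are thus unions of components of $\partial\CC$. If a class were not the whole of $\partial\CC$, a shortest segment from it to the rest of $\partial\CC$ would be normal at both ends. It would lie in $\CC$, because each component of $\R^n\setminus\overline\CC$ has a connected boundary. This is absurd, so there is only one class. Compactness gives a finite set $\mathcal Z$, and openness allows us to move it off the origin.
\end{proof}

By compactness, these chains persist on all walls that are sufficiently $C^2$-close to $\partial\CC$. The number of their segments is bounded from above, and their lengths and angles from below, uniformly. Those walls that contain $0$ also satisfy $|x\cdot\nu(x)|\le C_0|x|^2$, with $C_0$ fixed. We choose $r_0$, and then $m_0$, so that for all $\omega$ the above properties hold, $96C_0r_0\le1$, $\nu(x)\cdot\nu(0)\ge\frac12$ for $|x|\le3r_0$, and the intermediate points of the chains belong to,
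$$
\Gamma:=\partial\CC_\omega\cap\{|x|\ge3r_0\}.
$$

\begin{lemma}\label{obs}
Let $0\le\lambda=\O(\eps^{-2})$, and let $u$ have norm at most $1$ in $H_0^1(Y)$. Assume,
$$
\|(\Delta+\lambda)u\|_{L^2(\CC_\omega\cup(Y\cap B(0,32R\eps)))}+\|\partial_\nu u\|_{L^2(\Gamma)}\le\eta\le1 .
$$
Then, with $\beta:=\exp(-C(\ln|\ln\eps|)^2)=\eps^{o(1)}$,
$$
\|u\|_{L^2(\CC_\omega)}+\|u\|_{H^1(Y\cap B(0,8R\eps))}\le\eps^{-C}\eta^\beta .
$$
\end{lemma}

\begin{proof}
For $s\le3r_0$, set $t:=\max(2C_0s^2,R\eps)$ and $p:=t\nu(0)$. Then $(x-p)\cdot\nu\le0$ on $\partial\CC_\omega\cap\{|x|\le s\}$. Suppose that $\partial_\nu u$ has norm at most $\eta'\ge\eta$ on $\partial\CC_\omega\cap\{|x|\ge s\}$. Lemma \ref{carleman} and elliptic regularity give the bound $\eps^{-C}(\eta')^{c/|\ln\eps|}$ for $u$ on $\CC_\omega\cap\{|x|>7t\}$, and for $\partial_\nu u$ on $\partial\CC_\omega\cap\{|x|\ge8t\}$. We start from $s=3r_0$, and iterate $s\mapsto8t$. We reach $t=R\eps$ after $\O(\ln|\ln\eps|)$ steps, and we conclude by Lemma \ref{junction} with $A=8R$.
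\end{proof}

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $P_Y$, and let $v_j$ now denote its real orthonormal eigenfunctions. By domain monotonicity, we can fix $J=\O(\eps^{-n})$ such that, for all $\omega$, $\lambda_J>(K+1)\eps^{-2}$ and $\lambda_{J+1}=\O(\eps^{-2})$.

The modes of an eigenfunction $v$ satisfy $|\hat v_i(t)|\le|\hat v_i(s)|+L|\hat v_i'(s)|$ for $t\ge s$. This is \eqref{ode} if $\mu_i^2\le0$, and otherwise $|\hat v_i|$ decreases, since $\hat v_i(L/2)=0$. Thus the left-hand side in Lemma \ref{obs} controls $\|v\|_{L^2(Y)}$ up to a power of $\eps$. Consequently, every normalised eigenfunction with eigenvalue at most $\lambda_{J+1}$ satisfies,
\be\label{wallmass}
\|\partial_\nu v\|^2_{L^2(\Gamma)}\ge\eta_\eps,
\ee
where $\eta_\eps\le1$ is deterministic and $1/\eta_\eps$ is moderate.

Adding $t$ to $\omega_{m,p}$ amounts to transporting $Y$ by ${\rm Id}+tV$. The field $V$ is obtained by extending $b(2^m(x-p))\nu(x)/m!$ along the normals of $\partial\CC$, and cutting it off at distance $2^{-m}$ from $\partial\CC_\omega$. It satisfies $|\nabla V|\le C2^m/m!$, and it is supported in a ball of radius $C2^{-m}$ centred at a point $p_\omega\in\partial\CC_\omega$. The normal velocity $q_{m,p}:=V\cdot\nu$ is non-negative, and at least $1/(2m!)$ on the image of $\partial\CC\cap B(p,2^{-m})$. For each $m$, these images cover,
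$$
\Gamma':=\partial\CC_\omega\cap\{|x|\ge2r_0\}.
$$

We recall Hadamard's formulas (see, e.g., \cite{He}). Under a deformation with normal velocity $q$, the right derivative of $\lambda_j$ is $-\int q(\partial_\nu v)^2$, for some normalised eigenfunction $v$ associated with $\lambda_j$. If $\lambda_j$ is simple, let $G_j$ be the inverse of $P_Y-\lambda_j$ on $v_j^\perp$, with $G_jv_j=0$. If $\psi\in H^{-1}(Y)$ is real and supported away from the deformation, then,
\be\label{hadamard}
\frac d{dt}\la v_j,\psi\ra=\int q\,\partial_\nu v_j\,\partial_\nu G_j\psi .
\ee
Indeed, the derivative of $v_j$ is orthogonal to $v_j$, equals $-q\partial_\nu v_j$ on the boundary, and is sent to a multiple of $v_j$ by $\Delta+\lambda_j$. So \eqref{hadamard} is Green's formula.

The next proof adapts the rank-one argument behind the Minami estimate (see \cite{CGK}). The point is that a very small bump is almost of rank one.

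\begin{lemma}\label{gap}
There exists $\delta\in(0,\eps]$, with $1/\delta$ moderate, such that with probability $1-\O(\eps^\infty)$,
\be\label{gaps}
\lambda_{j+1}-\lambda_j\ge\delta\quad\mbox{for all }j\le J .
\ee
\end{lemma}

\begin{proof}
Let $m:=\lceil|\ln\eta_\eps|+\ln^2\eps\rceil$ and $\delta:=2^{-m(n+1)}/m!$. We fix $j\le J$, and call $\mathcal S$ the event $\lambda_{j+1}-\lambda_j<\delta$.

We first let only one variable $\omega_{m,p}$ vary, and compare two of its values $t$ and $t'$. At $t'$, the condition $\partial_\nu v(p_\omega)=0$ defines a subspace of dimension at least $j$ in the span of $v_1,\dots,v_{j+1}$. A normalised function of this subspace is $\O(\eps^{-C})$ in $C^2$ near $p_\omega$. Therefore $|v|+|\nabla v|\le\eps^{-C}2^{-m}$ on the support of $V$. Transporting $v$ by ${\rm Id}+(t-t')V$ changes its Rayleigh quotient by at most $\eps^{-C}(2^m/m!)2^{-mn}2^{-2m}=\eps^{-C}\delta$. By the min-max principle,
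$$
\lambda_j(t)\le\lambda_{j+1}(t')+\eps^{-C}\delta .
$$
So the oscillation of the monotone function $t\mapsto\lambda_j(t)$ on $\mathcal S$ is at most $\eps^{-C}\delta$. It follows that $\int_{\mathcal S}|\partial\lambda_j/\partial\omega_{m,p}|\,d\PP\le\eps^{-C}\delta$.

On the other hand, $\lambda_j$ is a Lipschitz function of $(\omega_{m,p})_{p\in Z_m}$. At each point of differentiability, Hadamard's formula with $q=\sum_pq_{m,p}$ and \eqref{wallmass} give $\sum_p|\partial\lambda_j/\partial\omega_{m,p}|\ge\eta_\eps/(2m!)$. Since $\#Z_m\le C2^{m(n-1)}$, we obtain $\PP(\mathcal S)\le\eps^{-C}4^{-m}/\eta_\eps=\O(\eps^\infty)$. It remains to sum over $j$.
\end{proof}

By a \emph{test of order $m$}, we mean $\ell_1$, $\ell_2$, or the indicator function of a dyadic cube of side $2^{-m}$ that lies in $\CC_\omega$ at distance at least $\eps$ from $\partial\CC_\omega$. We define $\mathcal A_\eps$ as the event that \eqref{gaps} holds and that,
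\be\label{sard}
|\la v_j,\psi\ra|\le(m!)^{-2}\ \Longrightarrow\ \Big|\int q_{m,p}\,\partial_\nu v_j\,\partial_\nu G_j\psi\Big|\le(m!)^{-3/2},
\ee
for all $j\le J$, $m\ge\eps^{-1/2}$, $p\in Z_m$, and all tests $\psi$ of order $m$.

\begin{lemma}
One has $\PP(\mathcal A_\eps)=1-\O(\eps^\infty)$.
\end{lemma}

\begin{proof}
We fix $j,m,p,\psi$, and all the variables except $t=\omega_{m,p}$. Suppose that, at some $t'\in[-1,1]$, \eqref{gaps} holds, $\psi$ is a test, and \eqref{sard} fails. We pull back the Dirichlet form and the scalar product by ${\rm Id}+(t-t')V$. For complex $t$ with $|t-t'|\le m!\,4^{-m}$, they are holomorphic, and their relative variation is $\O(2^{-m})=\O(\eps^\infty\delta)$. Hence $\lambda_j$ remains simple in this disc. For a suitable choice of sign, $F(t):=\la v_j,\psi\ra$ is holomorphic and $\O(\eps^{-C})$ there.

The Cauchy inequalities give $|F''|\le\eps^{-C}16^m(m!)^{-2}$ on $[-1,1]$. By \eqref{hadamard}, $|F'(t')|>(m!)^{-3/2}$, and so $|F'|\ge\frac12(m!)^{-3/2}$ on $[-1,1]$. The set where $|F|\le(m!)^{-2}$ then has length at most $4(m!)^{-1/2}$. For each $m$, there are at most $\eps^{-C}C^m$ choices of $(j,p,\psi)$. We conclude by summing over $m\ge\eps^{-1/2}$.
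\end{proof}

\section{Size of the eigenfunctions in the neck}

In this section we complete the proof of Proposition \ref{key}. We argue by contradiction, along a sequence $\eps\to0$ with $\omega\in\mathcal A_\eps$. We thus have an eigenfunction $v=v_j$, with eigenvalue $\lambda=k^2\le(K+1)\eps^{-2}$, such that,
\be\label{absurd}
\ell_1(v)\mbox{ and }\ell_2(v)\mbox{ are negligible}.
\ee
We write $G=G_j$. Its norm from $H^{-1}$ to $H^1_0$ is at most $\eps^{-C}/\delta$.

We call $\psi$ \emph{admissible} in two cases. Either it is $\ell_1$ or $\ell_2$. Or it is a function of size $\O(\eps^{-C})$ in $C^1$, supported in $\CC_\omega$ at distance at least $2\eps$ from the wall, such that $v$ is negligible on the $\eps$-neighbourhood of its support.

\begin{lemma}\label{product}
If $\psi$ is admissible, then $\partial_\nu v\,\partial_\nu G\psi$ is negligible, uniformly on $\Gamma'$.
\end{lemma}

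\begin{proof}
Take $m=\lceil\eps^{-\gamma}\rceil$, with $\gamma>\frac12$ sufficiently close to $\frac12$. Then the hypothesis of \eqref{sard} holds for $\ell_1$ and $\ell_2$ and, in the second case, for all dyadic cubes of side $2^{-m}$ that meet the support of $\psi$. In the first case, we set $\tilde\psi=\psi$. In the second one, we approximate $\psi$ within $\eps^{-C}2^{-m}$ by a combination $\tilde\psi$ of these cubes. Since $\int q_{m,p}\ge c2^{-m(n-1)}/m!$, the mean value of $\partial_\nu v\,\partial_\nu G\tilde\psi$ with weight $q_{m,p}$ is at most $\eps^{-C}C^m(m!)^{-1/2}$, for all $p\in Z_m$. By elliptic regularity, this product has a moderate Lipschitz norm near $\Gamma'$, and $2^m\partial_\nu G(\psi-\tilde\psi)$ is moderate there. Hence $2^m\partial_\nu v\,\partial_\nu G\psi$ is moderate on $\Gamma'$.
\end{proof}

\begin{lemma}\label{spread}
There is a constant $r_1>0$ with the following property. Let $\psi$ be admissible, and let $x\in\partial\CC_\omega$, $|x|\ge\frac52r_0$, be such that $1/|\partial_\nu G\psi(x)|$ is moderate. If $\eps\le r\le r_1$ and $kr\le\eps^{-\frac12-o(1)}$, then $v$ and $\nabla v$ are negligible on $\overline{\CC_\omega}\cap B(x,r)$.
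\end{lemma}

\begin{proof}
The lower bound on $|\partial_\nu G\psi|$ persists on the wall in a ball $B(x,s)$, with $s\le\eps$ and $1/s$ moderate. By Lemma \ref{product}, $\partial_\nu v$ is negligible there. By (a), applied after a dilation by $1/s$, $v$ is negligible in $L^2(\CC_\omega\cap B(x,s))$.

We apply (b) to the function $e^{kt}v$, which is harmonic on $\CC_\omega\times\R_t$, at the point $(x,0)$. Setting $\Lambda:=-\ln N(4r)$, we obtain, for some $\gamma>\frac12$,
$$
\eps^{-\gamma}\le-\ln N(s)\le\Lambda+C\ln(8r/s)\,(C+Ckr+\Lambda).
$$
Since $\ln(8r/s)\le\eps^{-o(1)}$, this forces $\Lambda\ge\eps^{-\gamma+o(1)}$. We conclude by elliptic regularity.
\end{proof}

\begin{lemma}\label{start}
Along a subsequence, there exist $i\in\{1,2\}$ and $x^0\in\Gamma$ such that $1/|\partial_\nu G\ell_i(x^0)|$ is moderate.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, both functions $\partial_\nu G\ell_i$ would be $\O(\exp(-\eps^{-\sigma}))$ on $\Gamma$, for some $\sigma>0$. We have $(-\Delta-\lambda)G\ell_i=\ell_i-\ell_i(v)v$. By \eqref{absurd} and Lemma \ref{obs}, $G\ell_i$ is $\O(\eps^\infty)$ in $H^1(Y\cap B(0,8R\eps))$. Its first mode $g_i$ solves $-g_i''+\mu_0^2g_i=\delta_{s_i}+\O(\eps^\infty)$. Integrating from the entrance of the neck, we find,
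$$
g_2(s_1)=\O(\eps^\infty),\qquad g_1(s_2)=-\frac{\sinh(\mu_0(s_2-s_1))}{\mu_0}+\O(\eps^\infty).
$$
Since $|\mu_0|(s_2-s_1)\le1$, we have $|g_1(s_2)|\ge c\eps$. But $g_1(s_2)=g_2(s_1)$, because $G$ is symmetric.
\end{proof}

Suppose first that $k\le\eps^{-1/2}$ along a subsequence. By Lemma \ref{spread}, $v$ is negligible on $\CC_\omega\cap B(x^0,r_1)$. We apply (a) to $e^{kt}v$ on $\CC_\omega\times(-2,2)$. The loss is $e^{Ck}$, so $v$ is negligible on $\CC_\omega\cap\{|x|>r_0\}$. This contradicts \eqref{wallmass}.

We may therefore assume $k>\eps^{-1/2}$. We set $r:=k^{-1/2}|\ln\delta|$, so that $r\to0$, $r\ge\eps^{1/2}$, and $kr\le\eps^{-\frac12-o(1)}$. We say that an $\eps$-dependent point $x\in\Gamma$ is \emph{dark} if $v$ and $\nabla v$ are negligible on $\overline{\CC_\omega}\cap B(x,Ar)$ for every fixed $A$. By Lemma \ref{spread}, $x^0$ is dark.

\begin{lemma}\label{beam}
Let $y,x\in\Gamma$ be consecutive points of one of the chains of Section 7. If $y$ is dark, then so is $x$.
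\end{lemma}

\begin{proof}
We take orthonormal coordinates $(s,\xi)\in\R\times\R^{n-1}$ such that $y=(1,0)$ and $x=(s_0,0)$, with $s_0>1$. For $s>0$, we write $\varrho:=((s-i)^2+|\xi|^2)^{1/2}=a-ia'$, with $a,a'>0$. The complex source beam \cite{De},
$$
W:=e^{-k}\varrho^{1-n/2}H^{(1)}_{n/2-1}(k\varrho),
$$
is an exact solution of $(\Delta+k^2)W=0$. One has $|\xi|^2=(1+a^2)(1-a'^2)$, so that $1-a'\asymp|\xi|^2$ near the segment $[y,x]$. There, the asymptotics of the Hankel function give,
\be\label{hankel}
|W|\asymp k^{-1/2}e^{-k(1-a')},\qquad\nabla W=(ik\nabla\varrho+\O(1))W .
\ee
On the segment itself, $\nabla\varrho=(1,0)$.

Let $\chi_2=\chi_2(\xi)$ be a cut-off at scale $r$, equal to $1$ for $|\xi|\le r/2$ and to $0$ for $|\xi|\ge r$. Let $\chi_1=\chi_1(s)$ pass from $0$ to $1$ on $[1+Ar,1+(A+1)r]$, and return to $0$ on $[s_0+Ar,s_0+(A+1)r]$. By transversality, we can fix $A$ so large that, for $|\xi|\le r$, the first transition takes place in $\CC_\omega$ at distance at least $r$ from the wall, and the second one outside $\overline{\CC_\omega}$. Let $\phi$ be equal to $\chi_1\chi_2W$ in $\CC_\omega$, and to $0$ in the rest of $Y$. Its support meets the wall only in $B(x,Cr)$. In $\CC_\omega$, we have,
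$$
\psi:=(-\Delta-\lambda)\phi=\psi_1+\psi_2,\qquad\psi_1:=-\chi_2[\Delta,\chi_1]W,\quad\psi_2:=-\chi_1[\Delta,\chi_2]W .
$$
Since $y$ is dark, $\psi_1$ is admissible. Moreover, $\psi_2=\O(\eps^{-C}e^{-c\ln^2\delta})=\O(\delta\eps^\infty)$. In particular, $\la\psi,v\ra=\O(\eps^\infty)$.

Two applications of Green's formula give,
$$
\la G\psi,\psi\ra=\|\nabla\phi\|^2-\lambda\|\phi\|^2-\la\psi,v\ra\la v,\phi\ra+\int_{\partial\CC_\omega}\overline\phi\,\big(\partial_\nu G\psi-\partial_\nu\phi\big).
$$
The left-hand side is real, since $G$ is self-adjoint. Taking imaginary parts, we obtain,
$$
\im\int_{\partial\CC_\omega}\overline\phi\,\partial_\nu G\psi_1=\im\int_{\partial\CC_\omega}\overline\phi\,\partial_\nu\phi+\O(\eps^\infty).
$$
By \eqref{hankel}, the first term on the right is $\int(k\,\partial_\nu a+\O(1))|\phi|^2$. Transversality gives $\partial_\nu a\ge c$ near $x$, so this term is at least $ck^{-(n-1)/2}$. Hence $|\partial_\nu G\psi_1|\ge\eps^C$ at some point of $\partial\CC_\omega\cap B(x,Cr)$. By Lemma \ref{spread}, $x$ is dark.
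\end{proof}

Finally, we join $x^0$, by a chain of bounded length, to a point where $|\partial_\nu v|$ attains its maximum on $\Gamma$. By Lemma \ref{beam}, this point is dark, which contradicts \eqref{wallmass}. This proves Proposition \ref{key}, and thus Theorem \ref{mainth}.\qed

\section{A remark on double cavities}

Assume that $\overline\CC\subset\{x_1<L/2\}$, and join $Y$ to its mirror image in $\{x_1=L/2\}$. This is the system of two symmetric cavities whose ground state splitting is estimated in \cite{BHM}. Its odd eigenvalues are the $\lambda_j$. Its even eigenvalues $\lambda_j^N$ are those of $Y$ with the Neumann condition at the end of the neck.

\begin{proposition}\label{split}
Let $E_+<\alpha_0^2$ and $\sigma>0$. Uniformly for $\omega\in\mathcal A_\eps$ and $\lambda_j\le E_+\eps^{-2}$, one has,
$$
\ln(\lambda_j-\lambda_j^N)=-S_\eps(\lambda_j)+\O(\eps^{-\frac12-\sigma}).
$$
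\end{proposition}

\begin{proof}
By \eqref{modes}, the eigenfunctions involved are $\O(e^{-c/\eps})$ in the part $x_1\ge L/4$ of the neck. The min-max principle then gives $0\le\lambda_j-\lambda_j^N=\O(e^{-c/\eps})$. By \eqref{gaps}, the even eigenfunction can be chosen so that $v_j^N=v_j+\O(e^{-c/\eps})$ in $H^1(Y)$. Green's formula and \eqref{modes} give,
$$
\begin{aligned}
(\lambda_j-\lambda_j^N)\la v_j,v_j^N\ra&=-\int_{x_1=L/2}v_j^N\,\partial_{x_1}v_j\\
&=4\mu_0e^{-\mu_0(L-2s_1)}\big(\ell_1(v_j)^2+\O(e^{-c/\eps})\big),
\end{aligned}
$$
where $L\mu_0=S_\eps(\lambda_j)$. Since $|\ell_2(v_j)|\le|\ell_1(v_j)|\le\eps^{-C}$, the result follows from Proposition \ref{key}.
\end{proof}

\end{document}
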